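\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathrm i}}
\newcommand{\Lin}{{\mathcal L}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Al}{{\mathfrak A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\agm}{\operatorname{agm}}
\newcommand{\hk}{\operatorname{hk}}

\begin{document}

\title[Boundary driven $SU(N)$ chains]
{Matrix product steady states, subdiffusion and\\
color condensation in boundary driven $SU(N)$ chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}

We solve the stationary Lindblad equation for the $SU(N)$ Heisenberg chain
whose colors are divided into two groups, converted into each other at the
two ends by arbitrary quantum channels.
The solution is a matrix product over a boson Fock space.
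For every $N$ and all such reservoirs we prove that the current decays as
the inverse square of the length, with a coefficient given by an
arithmetic-geometric mean, and that the density profile is an elliptic function.
Within each group almost all particles condense into one color, which
produces long range order when the reservoirs are symmetric.
For diagonal reservoirs the steady state is also obtained for the
$U_q(gl_N)$ chain with real $q$.

\section{Introduction}

A spin chain with reservoirs attached to its ends is a basic model of quantum
transport far from equilibrium. Its steady state solves a Lindblad equation
\begin{align*}
-\I[H,\rho]+{\mathcal D}_L(\rho)+{\mathcal D}_R(\rho)=0,
\qquad H=P_{12}+P_{23}+\cdots+P_{n-1,n}.
\end{align*}
Here $\rho$ is a density matrix on $(\C^N)^{\otimes n}$, the operator $P_{ij}$
exchanges the sites $i$ and $j$, and ${\mathcal D}_L,{\mathcal D}_R$ act on the
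first and the last site. The Hamiltonian is that of the integrable $SU(N)$
chain \cite{Su2}.

Integrability enters through a local relation of Sutherland's type \cite{Su1},
\begin{align*}
[P_{12},L_1L_2]=L_1-L_2,
\end{align*}
for a matrix $L$ whose entries act on an auxiliary space.
In a product of $n$ copies the right hand sides cancel except at the ends:
\begin{align*}
[H,L_1\cdots L_n]=L_1\cdots L_{n-1}-L_2\cdots L_n .
\end{align*}
One then tries to balance the two remaining terms against the reservoirs,
as in the matrix product solution of the exclusion process \cite{DEHP}.

For $N=2$ this was achieved by Prosen \cite{P1}, who found a current of order
$n^{-2}$ and a cosine profile. See \cite{KPS} and the review \cite{P2}
for the algebraic formulation and for other boundary parameters.
Less is known in higher rank.
Ilievski and \v{Z}unkovi\v{c} \cite{IZ} used infinite dimensional auxiliary
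modules to obtain $SU(N)$ steady states for a restricted set of jump processes.
This is the closest earlier work. To our understanding it corresponds to the
case of our model in which one group consists of a single color and the
rates are uniform.
The solutions in \cite{IP,Il} belong to a different class, where the reservoirs
leave some colors untouched and the steady state is degenerate.
For $N\ge 3$ and reservoirs that drive all the colors, we know of no earlier
determination of the current or of the state in the limit $n\to\infty$.

In this paper we determine both, for the following class of reservoirs.
Fix any orthogonal decomposition $\C^N=A\oplus B$.
The left reservoir turns $B$ into $A$ through an arbitrary quantum channel
$\Phi_L$, and the right one turns $A$ into $B$ through an arbitrary channel
$\Phi_R$. The two rates and two boundary fields are arbitrary as well.
Choose density matrices with $\Phi_L(\sigma_B)=\sigma_A$ and
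$\Phi_R(\sigma_A)=\sigma_B$. We show that
\begin{align*}
\rho_n=\Omega_n\,w^{\otimes n}\,\Omega_n^\dagger,\qquad
\Omega_n=\langle 0|L_1\cdots L_n|0\rangle
\end{align*}
is stationary, where $w$ is an explicit linear combination of
$\sigma_A$ and $\sigma_B$ (Theorem \ref{th:ness}).

Our main results concern its behavior as $n\to\infty$ at fixed $N$.
Let $x$ and $y$ be the largest eigenvalues of $w$ on $A$ and on $B$.
The current satisfies (Theorem \ref{th:cur})
\begin{align*}
\lim_{n\to\infty}n^2J_n=\frac{\pi^2}{4\agm(\sqrt x,\sqrt y)^2},
\end{align*}
where $\agm$ is the arithmetic-geometric mean.
Thus Fick's law fails throughout the class.
The density profile also depends on $x$ and $y$ alone (Theorem \ref{th:pro}).
The other eigenvalues drop out because of a condensation:
up to $n^{o(1)}$ exceptions, the particles of type $A$ form a totally symmetric
state, and so do those of type $B$ (Theorem \ref{th:con}).
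This happens even if the left reservoir injects all colors of $A$ with equal
probability, in which case there is long range order for the
continuous symmetry $U(A)$.

\vspace{0.2cm}
The sections are arranged in the following way.
Section \ref{sec:model} defines the model and the boson valued $L$ matrix.
In Section \ref{sec:ness} we derive the steady state and a criterion for its
uniqueness.
In Section \ref{sec:walk} its normalization is compared with a weighted walk on
Young diagrams and is determined up to a power of $n$.
Section \ref{sec:limit} deduces the current, the profile and the condensation.
Section \ref{sec:q} treats the anisotropic chain, and
Section \ref{sec:end} lists what remains open.
Appendix \ref{app:est} proves the estimates on the walks, and
Appendix \ref{app:ex} gives examples.

We write $e_{ij}$ for matrix units and $X_j$ for the operator $X$ placed at
site $j$. For a partition $\lambda$ we denote by $|\lambda|$ its size,
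by $\hk(\lambda)$ the product of its hook lengths, and by $s_\lambda$ the Schur
polynomial \cite{Mac}. The content of the box in row $i$ and column $j$ is
$j-i$, and the sum of the contents is $\kappa(\lambda)$. Note that
\begin{align*}
2\kappa(\lambda)=\sum_i\lambda_i(\lambda_i+1-2i)\le\sum_i\lambda_i^2 .
\end{align*}
The letters $C$ and $K$ stand for positive constants independent of $n$,
whose values may change from line to line.

\section{Boundary driven $SU(N)$ chain}\label{sec:model}

\subsection{Lindblad equation}

Let $V=\C^N=A\oplus B$ with orthogonal projections $\Pi_A,\Pi_B$, and set
\begin{align*}
k=\dim A\ge1,\qquad l=\dim B\ge 1,\qquad r=\min(k,l).
\end{align*}
The indices $a,a'$ refer to an orthonormal basis of $A$, and $b,b'$ to one of $B$.
Take finitely many operators $U_s=\Pi_AU_s\Pi_B$ and $U'_s=\Pi_BU'_s\Pi_A$
on $V$ such that
\begin{align*}
\sum_sU_s^\dagger U_s=\Pi_B,\qquad \sum_sU_s'^\dagger U'_s=\Pi_A .
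\end{align*}
Then $\Phi_L(X)=\sum_sU_sXU_s^\dagger$ is a general quantum channel from $B$ to
$A$, and $\Phi_R(X)=\sum_sU'_sXU_s'^\dagger$ is a general one from $A$ to $B$.
With rates $\Gamma_L,\Gamma_R>0$ and real fields
$\varepsilon_L,\varepsilon_R$ we put
\begin{align*}
g_L=\varepsilon_L-\frac{\I\Gamma_L}{2},\qquad
g_R=\varepsilon_R-\frac{\I\Gamma_R}{2},\qquad
G=H+g_L(\Pi_B)_1+g_R(\Pi_A)_n .
\end{align*}
The Lindblad generator on $\End(V^{\otimes n})$, $n\ge2$, is
\begin{align}\label{lind}
\Lin(\rho)=-\I(G\rho-\rho G^\dagger)
+\Gamma_L(\Phi_L)_1(\rho)+\Gamma_R(\Phi_R)_n(\rho).
\end{align}
Its jump operators are $\sqrt{\Gamma_L}(U_s)_1$ and $\sqrt{\Gamma_R}(U'_s)_n$.

By Brouwer's theorem $\Phi_L\Phi_R$ fixes a density matrix on $A$.
Hence there are density matrices $\sigma_A$ on $A$ and $\sigma_B$ on $B$ with
\begin{align}\label{fix}
\Phi_L(\sigma_B)=\sigma_A,\qquad\Phi_R(\sigma_A)=\sigma_B .
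\end{align}
We fix such a pair and define
\begin{align}
&\alpha=-\frac1{g_R},\qquad\beta=\frac1{g_L},\qquad p=\alpha-\beta,
\label{albe}\\
&w=w_A+w_B,\qquad
w_A=\frac{|g_R|^2}{\Gamma_R}\sigma_A,\qquad
w_B=\frac{|g_L|^2}{\Gamma_L}\sigma_B .
\label{wdef}
\end{align}
Since $\operatorname{Im}\alpha<0<\operatorname{Im}\beta$, the number $p$ is not real.

\subsection{Boson valued $L$ matrix}

Let $F$ be the space of polynomials in $kl$ variables $z_{ab}$.
We give it the Fock inner product, for which
$z_{ab}^\dagger=\partial_{ab}=\partial/\partial z_{ab}$ and
$|0\rangle=1$ has norm one. Define
$L=\sum_{i,j}e_{ij}\otimes L_{ij}\in\End(V\otimes F)$ by
\begin{equation}\label{Ldef}
\begin{aligned}
L_{aa'}&=\alpha\delta_{aa'}+\sum_bz_{a'b}\partial_{ab},&\qquad
L_{ab}&=-p\,\partial_{ab}-\sum_{a',b'}z_{a'b'}\partial_{ab'}\partial_{a'b},\\
L_{ba}&=z_{ab},&
L_{bb'}&=\beta\delta_{bb'}-\sum_az_{ab}\partial_{ab'} .
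\end{aligned}
\end{equation}
The operators $E_{ij}=L_{ji}$ give the standard action of $gl_N$ on the module
induced from the character
$E_{aa'}\mapsto\alpha\delta_{aa'}$, $E_{bb'}\mapsto\beta\delta_{bb'}$,
$E_{ba}\mapsto0$ of a maximal parabolic subalgebra.
The commutation relations of $gl_N$ read $[L_1,L_2]=P_{12}(L_1-L_2)$.
Together with $L_1L_2P_{12}=P_{12}L_2L_1$ they yield
\begin{align}\label{suth}
[P_{12},L_1L_2]=L_1-L_2 .
\end{align}
With respect to $A\oplus B$, the matrix $L$ is block triangular on the vacuum:
\begin{align}\label{tri}
\langle0|L=\begin{pmatrix}\alpha\langle0|&*\\0&\beta\langle0|\end{pmatrix},
\qquad
L|0\rangle=\begin{pmatrix}\alpha|0\rangle&0\\ *&\beta|0\rangle\end{pmatrix}.
\end{align}

\section{Reduction to the stationary Lindblad equation}\label{sec:ness}

\subsection{Concatenation of the local relation}

Set $\Omega_0=1$ and
\begin{align}\label{Om}
\Omega_n=\langle0|L_1L_2\cdots L_n|0\rangle\in\End(V^{\otimes n}).
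\end{align}
Summing (\ref{suth}) over the bonds gives
$[H,\Omega_n]=\Omega_{n-1}\otimes1-1\otimes\Omega_{n-1}$.
From (\ref{tri}) we get
\begin{alignat}{2}
(\Pi_B)_1\Omega_n&=\beta\,\Pi_B\otimes\Omega_{n-1},&\qquad
(\Pi_A)_n\Omega_n&=\alpha\,\Omega_{n-1}\otimes\Pi_A,\label{out}\\
\Omega_n(\Pi_A)_1&=\alpha\,\Pi_A\otimes\Omega_{n-1},&
\Omega_n(\Pi_B)_n&=\beta\,\Omega_{n-1}\otimes\Pi_B .\label{in}
\end{alignat}
The commutator, (\ref{out}) and (\ref{albe}) combine to
\begin{align}\label{conj}
G\Omega_n=\Omega_nH+\Omega_{n-1}\otimes\Pi_B-\Pi_A\otimes\Omega_{n-1}.
\end{align}
So $\Omega_n$ intertwines the non-Hermitian $G$ with the Hermitian $H$, up to
two boundary terms.

\subsection{Steady state}

Define
\begin{align}\label{rho}
\rho_n=\Omega_n\,w^{\otimes n}\,\Omega_n^\dagger,\qquad Z_n=Z_n(w)=\Tr\rho_n .
\end{align}
Multiply (\ref{conj}) from the right by $w^{\otimes n}\Omega_n^\dagger$ and use
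the adjoint of (\ref{in}). The result is
\begin{align*}
G\rho_n=\Omega_nHw^{\otimes n}\Omega_n^\dagger
+\bar\beta\,\rho_{n-1}\otimes w_B-\bar\alpha\,w_A\otimes\rho_{n-1}.
\end{align*}
The first term is Hermitian because $H$ commutes with $w^{\otimes n}$.
By (\ref{albe}) and (\ref{wdef}) we have
$2(\operatorname{Im}\beta)w_B=\sigma_B$ and
$2(\operatorname{Im}\alpha)w_A=-\sigma_A$. Therefore
\begin{align}\label{loss}
-\I(G\rho_n-\rho_nG^\dagger)
=-\sigma_A\otimes\rho_{n-1}-\rho_{n-1}\otimes\sigma_B .
\end{align}
On the other hand (\ref{out}) gives
\begin{align}\label{gain}
\Gamma_L(\Pi_B)_1\rho_n(\Pi_B)_1=\sigma_B\otimes\rho_{n-1},\qquad
\Gamma_R(\Pi_A)_n\rho_n(\Pi_A)_n=\rho_{n-1}\otimes\sigma_A .
\end{align}
Substituting these into (\ref{lind}) we find
\begin{align*}
\Lin(\rho_n)=\bigl(\Phi_L(\sigma_B)-\sigma_A\bigr)\otimes\rho_{n-1}
+\rho_{n-1}\otimes\bigl(\Phi_R(\sigma_A)-\sigma_B\bigr),
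\end{align*}
which vanishes by (\ref{fix}).

The stationary current $J_n$ of particles of type $A$ equals the rate at which
they are created at site $1$. By (\ref{gain}) it is
\begin{align}\label{cur}
J_n=\Gamma_L\frac{\Tr\bigl((\Pi_B)_1\rho_n\bigr)}{Z_n}=\frac{Z_{n-1}}{Z_n}.
\end{align}

\subsection{Basic properties of $\Omega_n$}\label{ss:basic}

(a) {\em Invertibility.}
Consider a nonzero matrix element of (\ref{Om}).
The degree of the auxiliary vector between the sites $j$ and $j+1$ is the number
of outgoing minus the number of incoming colors of type $B$ at the sites
$j+1,\ldots,n$. These degrees are nonnegative, so $\Omega_n$ never lowers
$\sum_jj(\Pi_B)_j$. It keeps this quantity fixed only if all the degrees vanish,
and that part of $\Omega_n$ is $(\alpha\Pi_A+\beta\Pi_B)^{\otimes n}$.
Hence $\Omega_n$ is invertible and $Z_n>0$.

(b) {\em Symmetry.}
The matrix $L$ commutes with $e_{ij}\otimes1+1\otimes E_{ij}$.
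If $i,j$ are in the same group, $E_{ij}$ acts on $\langle0|$ and on $|0\rangle$
by the same scalar. Hence $\Omega_n$ commutes with the diagonal action of
$GL(A)\times GL(B)$. In particular it does not depend on the chosen bases, and
we may assume that $w$ is diagonal.

(c) {\em Restriction.}
Let $V'=A'\oplus B'$ be spanned by some of the basis vectors.
By (b), $\Omega_n$ preserves $V'^{\otimes n}$.
The $L_{ij}$ with indices in $V'$ preserve the polynomials in the corresponding
variables, and act on them by (\ref{Ldef}) for $V'$.
So the restriction of $\Omega_n$ is the operator $\Omega_n$ for $V'$ with the
same $\alpha,\beta$.

\subsection{Uniqueness}

Assume that $\sigma_A$ and $\sigma_B$ are invertible. Then $\rho_n>0$ by (a).
Let $\Al$ be the unital $*$-algebra generated by $H$ and the jump operators.
We first recall Frigerio's argument \cite{Fr}. If $\Lin^*(X)=0$, then
$\Lin^*(X^\dagger X)=\sum_U[U,X]^\dagger[U,X]$, the sum being over the jump
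operators. Taking the trace against $\rho_n$ shows $[U,X]=0$.
The same holds for $X^\dagger$. Thus $X$ commutes with $(\Pi_B)_1$ and
$(\Pi_A)_n$, and then $\Lin^*(X)=0$ implies $[H,X]=0$.
So the kernel of $\Lin$ is one dimensional if $\Al=\End(V^{\otimes n})$.

We claim that $P_{12}\in\Al$. Put $Q=(\Pi_A)_2$, $Q'=1-Q$ and $H'=H-P_{12}$.
The algebra contains
\begin{align*}
S=(\Pi_A)_1H(\Pi_B)_1=P_{12}(\Pi_B)_1(\Pi_A)_2,\qquad
Q=S^\dagger S-SS^\dagger+(\Pi_A)_1 .
\end{align*}
The compressions of $P_{12}$ to $B\otimes A$ and to $A\otimes B$ vanish.
Compressing $H$ we therefore obtain
\begin{align*}
(\Pi_B)_1QH'Q\in\Al,\qquad(\Pi_A)_1Q'H'Q'\in\Al .
\end{align*}
Apply $\sum_s(U_s)_1(\,\cdot\,)(U_s^\dagger)_1$ to the first element.
Since $\Phi_L(\Pi_B)\ge\sigma_A$ is invertible on $A$, we get $QH'Q\in\Al$.
Applying $\sum_s(U_s^\dagger)_1(\,\cdot\,)(U_s)_1$ to the second gives
$Q'H'Q'\in\Al$. The claim follows from
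\begin{align*}
P_{12}=S+S^\dagger+Q(H-H')Q+Q'(H-H')Q'.
\end{align*}
Now $\Al$ contains $H'$ and the $(U_s)_2$, so the argument can be repeated along
the chain. Thus $\Al$ contains all permutations of the sites, and hence
$U_s$ and $U'_s$ at every site.
If these operators and their adjoints act irreducibly on $V$, then
$\Al=\End(V^{\otimes n})$. Otherwise they commute with a nontrivial projection
$\Pi$, and every eigenspace of the conserved quantity $\sum_j\Pi_j$ carries a
steady state. We summarize this section.

\begin{theorem}\label{th:ness}
For all $A,B$, all channels $\Phi_L,\Phi_R$, all rates and fields, and every
solution of (\ref{fix}), the density matrix $\rho_n/Z_n$ in (\ref{rho}) is a
steady state of (\ref{lind}). Its current is $Z_{n-1}/Z_n$.
If $\sigma_A$ and $\sigma_B$ are invertible, it is the only steady state exactly
when the $U_s,U'_s$ and their adjoints act irreducibly on $V$.
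\end{theorem}

\section{Reduction to walks on Young diagrams}\label{sec:walk}

In this section $\alpha,\beta$ are fixed, while $w=\mathrm{diag}(w_j)$ is any
nonnegative diagonal matrix with
\begin{align}\label{xy}
x=\max_aw_a>0,\qquad y=\max_bw_b>0 .
\end{align}

\subsection{Transfer map}

For real $t$ define a positive map on the finite rank operators on $F$ by
\begin{align*}
T_{w,t}(X)=\sum_{a,j}w_jL_{aj}XL_{aj}^\dagger
+e^t\sum_{b,j}w_jL_{bj}XL_{bj}^\dagger .
\end{align*}
Writing the trace as a sum of squared matrix elements of $\Omega_n$, we have
\begin{align}\label{transfer}
\Tr\Bigl(e^{\sum_jt_j(\Pi_B)_j}\rho_n\Bigr)
=\langle0|\,T_{w,t_1}\circ\cdots\circ T_{w,t_n}
\bigl(|0\rangle\langle0|\bigr)\,|0\rangle .
\end{align}
This is a polynomial in the $w_j$ with nonnegative coefficients.
So it can only grow when $w$ is replaced by $\bar w=x\Pi_A+y\Pi_B$.

\subsection{Scalar weights}

We compute $T_{\bar w,t}$. By the Cauchy formula, $F$ is the multiplicity free
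sum of the irreducible $U(A)\times U(B)$ modules $F_\lambda$, where $\lambda$ runs
over the partitions with at most $r$ rows. The space $F_\lambda$ has degree
$|\lambda|$, and
\begin{align}\label{dim}
\dim F_\lambda=\hk(\lambda)^{-2}\prod(k+c)(l+c),
\end{align}
where $c$ runs over the contents of the boxes. Let $Q_\lambda$ be the projection
onto $F_\lambda$. Each of the four families in (\ref{Ldef}) transforms unitarily
under $U(A)\times U(B)$. So $T_{\bar w,t}$ commutes with this group and maps
$Q_\lambda$ to a linear combination of such projections.

The operator
${\bf c}=\frac12\sum z_{ab}z_{a'b'}\partial_{ab'}\partial_{a'b}$
is related to the quadratic Casimir elements of the natural actions of $gl(A)$
and $gl(B)$ on $F$: they are $k\deg+2{\bf c}$ and $l\deg+2{\bf c}$.
Hence ${\bf c}$ acts on $F_\lambda$ as $\kappa(\lambda)$.
It follows that $\sum L_{aa'}Q_\lambda L_{aa'}^\dagger=d_A(\lambda)Q_\lambda$ and
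$\sum L_{bb'}Q_\lambda L_{bb'}^\dagger=d_B(\lambda)Q_\lambda$, where
\begin{equation}\label{stay}
\begin{split}
d_A(\lambda)&=k|\alpha|^2+(k+2\operatorname{Re}\alpha)|\lambda|+2\kappa(\lambda),\\
d_B(\lambda)&=l|\beta|^2+(l-2\operatorname{Re}\beta)|\lambda|+2\kappa(\lambda).
\end{split}
\end{equation}

The operators $L_{ba}$ and $L_{ab}$ add and remove one box.
Let $\lambda^+$ arise from $\lambda$ by adding a box of content $c$, and put
$m=|\lambda^+|$. Identify polynomials of degree $m$ with symmetric tensors in
$(A\otimes B^*)^{\otimes m}$. Then $\sum z_{ab}Q_\lambda\partial_{ab}$ is $m$
times the compression of $Q_\lambda\otimes1$.
By Schur-Weyl duality, $F_{\lambda^+}$ corresponds to the invariant vector in the
tensor square of the Specht module of $\lambda^+$, and $Q_\lambda\otimes1$ acts
on it as the $\lambda$-isotypic projection for $S_{m-1}$ on one factor.
The expectation of this projection is the ratio of the dimensions of the two
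Specht modules. Therefore
\begin{align*}
Q_{\lambda^+}\sum_{a,b}z_{ab}Q_\lambda\partial_{ab}
&=\frac{\hk(\lambda^+)}{\hk(\lambda)}Q_{\lambda^+},\\
Q_{\lambda}\sum_{a,b}\partial_{ab}Q_{\lambda^+}z_{ab}
&=(k+c)(l+c)\frac{\hk(\lambda)}{\hk(\lambda^+)}Q_{\lambda}.
\end{align*}
The second formula follows from the first and (\ref{dim}), since the left hand
sides have the same trace. Finally
$L_{ab}=-p\,\partial_{ab}-[\partial_{ab},{\bf c}]$, so that
\begin{align*}
Q_\lambda L_{ab}Q_{\lambda^+}=-(p+c)\,Q_\lambda\partial_{ab}Q_{\lambda^+}.
\end{align*}
The factor $p+c$ is familiar from analysis on bounded symmetric domains \cite{FK}.

Set $\omega(c)=|p+c|\sqrt{(k+c)(l+c)}>0$ and rescale $Q_\lambda$ by
$\hk(\lambda)/\prod\omega(c)$. Then (\ref{transfer}) for $\bar w$ becomes a sum
over walks of $n$ steps from $\emptyset$ to $\emptyset$, read from site $n$ to
site $1$, with the nonnegative weights
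\begin{equation}\label{weights}
\begin{array}{c|c|c}
\text{add a box of content }c&\text{remove a box of content }c&
\text{stay at }\lambda\\ \hline
e^tx\,\omega(c)&y\,\omega(c)&x\,d_A(\lambda)+e^ty\,d_B(\lambda)
\end{array}
\end{equation}
When all $t_j=0$, the first two may both be replaced by $\sqrt{xy}\,\omega(c)$.

\subsection{Bounds on $Z_n$}

For $u,v>0$ define $Y(s)=Y(s;u,v)$ on $0\le s<s_*(u,v)$ by
\begin{align}\label{Ydef}
s=\int_0^{Y(s)}\!\frac{d\eta}{\sqrt{1+v\eta^2+u^2\eta^4}},\qquad
s_*(u,v)=\int_0^\infty\!\frac{d\eta}{\sqrt{1+v\eta^2+u^2\eta^4}},
\end{align}
and put $\Nn_n(u,v)=(2n)!\,(2s_*(u,v))^{-2n}$.
Outside Appendix \ref{app:est}, omitted arguments mean $u=\sqrt{xy}$ and $v=x+y$.
The quartic is then $(1+x\eta^2)(1+y\eta^2)$, and Gauss's formula gives
\begin{align}\label{agm}
s_*=\frac{\pi}{2\agm(\sqrt x,\sqrt y)} .
\end{align}

Let $\gamma$ be the least integer with $4\gamma\ge k+l+2r+2|p|$.
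A box added to a row of length $m$ has content $c$ with $m-r<c\le m$.
The inequality of arithmetic and geometric means for four factors, and
(\ref{stay}), give
\begin{align}\label{dom}
\omega(c)\le(m+\gamma)^2,\qquad
d_A(\lambda),\,d_B(\lambda)\le\sum_i\lambda_i^2+K(|\lambda|+1).
\end{align}
We may enlarge the state space of the walk to $\Z_{\ge0}^r$.
Then (\ref{A2}) in Appendix \ref{app:est} yields
$Z_n(w)\le Z_n(\bar w)\le Cn^{4\gamma}\Nn_n$.

For a lower bound, keep one entry of $w$ equal to $x$ on $A$ and one equal to $y$
on $B$, and set the others to zero. By Section \ref{ss:basic}(c) we are in the
case $k=l=1$. The walk is on $m\in\Z_{\ge0}$, with
\begin{align*}
\omega(m)=(m+1)|p+m|,\qquad d_A=|\alpha+m|^2,\qquad d_B=|\beta-m|^2 .
\end{align*}
Fix an integer $m_0\ge|\alpha|+|\beta|+1$. For $m=m_0+j$ these three numbers are
at least $(j+1)^2$. Keep only the walks that go straight up to $m_0$, remain at
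or above $m_0$, and finally go straight down from $m_0$.
By (\ref{A3}) their weight is at least $C^{-1}\Nn_{n-2m_0}$.
We have proved
\begin{align}\label{Zb}
C^{-1}n^{-4m_0}\le\frac{Z_n(w)}{\Nn_n}\le C\,n^{k+l+2r+2|p|+4}
\qquad(n\ge1).
\end{align}
It will matter in Section \ref{ss:con} that, for fixed $l$, the upper exponent is
at most $k$ plus a constant.

\section{Thermodynamic limit}\label{sec:limit}

From now on $w$ is given by (\ref{wdef}), so that
\begin{align}\label{xy2}
x=\frac{|g_R|^2}{\Gamma_R}\|\sigma_A\|,\qquad
y=\frac{|g_L|^2}{\Gamma_L}\|\sigma_B\|,
\end{align}
where $\|\cdot\|$ is the largest eigenvalue.
Probabilities and the expectation $\langle\,\cdot\,\rangle$ refer to the state
$\rho_n/Z_n$.

\subsection{Current}

To pass from (\ref{Zb}) to the ratio (\ref{cur}), we show that $Z_n$ is almost
log-convex. This way of proving a ratio limit goes back to Kesten \cite{Ke}.
By Section \ref{ss:basic}(c) we may discard the colors with $w_j=0$.

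Put $S=\sum_aL_{aa}=k\alpha+\deg$, $\tau=\min_aw_a/k$ and
$D(X)=\tau SXS^\dagger$. The identity
\begin{align*}
\sum_aL_{aa}XL_{aa}^\dagger-\frac1kSXS^\dagger
=\sum_a\Bigl(L_{aa}-\frac Sk\Bigr)X\Bigl(L_{aa}-\frac Sk\Bigr)^\dagger
\end{align*}
shows that $T'=T_{w,0}-D$ is a positive map.
All the operators on $F$ that occur are block diagonal in the degree, and $D$
multiplies the block of degree $m$ by $D_m=\tau|k\alpha+m|^2$.
Expanding $(T'+D)^n$ we get
\begin{align}\label{skel}
Z_n=\sum_{\bf m}\mathrm{wt}({\bf m})\,h_{n-j}(D_{m_0},\ldots,D_{m_j}).
\end{align}
Here ${\bf m}=(m_0,\ldots,m_j)$ records the degrees before and after the $j$
factors $T'$, the weight $\mathrm{wt}({\bf m})\ge0$ does not depend on $n$,
and $h_R$ is the complete symmetric polynomial of degree $R$, which is zero for
$R<0$. The number of factors $D$ is $R=n-j$.

Terms with small $R$ are negligible. Indeed, inserting $2^{-R}$ in (\ref{skel})
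amounts to replacing $T_{w,0}$ by $T_{w,0}-D/2$. This positive map is dominated by
$T_{\bar w,0}-D/2$, whose weight for staying at $\lambda$ is at most
\begin{align*}
(x+y-\tau/2)\sum_i\lambda_i^2+K(|\lambda|+1).
\end{align*}
The function $s_*(u,v)$ is strictly decreasing in $v$. By (\ref{A2}) and the lower
bound in (\ref{Zb}), the modified sum is exponentially small relative to $Z_n$.
So for some $\delta>0$ the terms with $R<\delta n$ make up an exponentially small
fraction of (\ref{skel}).

If $\xi_0,\ldots,\xi_j$ are independent exponential variables of mean one, then
$R!\,h_R$ is the $R$-th moment of $\sum_iD_{m_i}\xi_i$. Hence
$h_{R-1}h_{R+1}\ge\frac R{R+1}h_R^2$. The Cauchy-Schwarz inequality, applied to
the terms with $R\ge\delta n$, now gives
\begin{align}\label{convex}
Z_{n-1}Z_{n+1}\ge(1-C/n)Z_n^2 .
\end{align}

Let $f_n=\log(Z_n/\Nn_n)-\log(Z_{n-1}/\Nn_{n-1})$.
For large $n$, (\ref{convex}) implies $f_{n+1}\ge f_n-C/n$.
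By (\ref{Zb}), any sum of consecutive $f_i$ with $n/2\le i\le2n$ is $O(\log n)$.
For $m\le n/2$ it follows that
\begin{align*}
mf_n-\frac{Cm^2}n\le\sum_{i=n+1}^{n+m}f_i\le C\log n,\qquad
mf_n+\frac{Cm^2}n\ge\sum_{i=n-m+1}^{n}f_i\ge-C\log n .
\end{align*}
Taking $m=\lfloor\sqrt{n\log n}\rfloor$ gives $f_n=O(\sqrt{\log n/n})$.
Since $\Nn_{n-1}/\Nn_n=4s_*^2/(2n(2n-1))$, we arrive at the following result.

\begin{theorem}\label{th:cur}
For every steady state in Theorem \ref{th:ness}, with $x,y$ as in (\ref{xy2}),
\begin{align*}
J_n=\frac{\pi^2}{4\agm(\sqrt x,\sqrt y)^2\,n^2}
\Bigl(1+O\bigl(\sqrt{\log n/n}\bigr)\Bigr).
\end{align*}
\end{theorem}

\subsection{Density profile}

Fix $0<\xi<1$ and set $m=\lfloor\xi n\rfloor$ and
${\bf n}=\sum_{j\le m}(\Pi_B)_j$.
We estimate $\langle e^{t{\bf n}}\rangle$ by (\ref{transfer}) with $\bar w$.
Cut the walk at the diagram $\lambda$ reached after the sites $n,\ldots,m+1$.
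Put $\eta_0=Y(\xi s_*)$ and
\begin{align*}
s_1=(1-\xi)s_*,\qquad
s_2(t)=\int_0^{\eta_0}\frac{d\eta}{\sqrt{(1+x\eta^2)(1+e^ty\eta^2)}} .
\end{align*}
Thus $s_2(0)=\xi s_*$. The substitution $\eta\to1/(\sqrt{xy}\,\eta)$ in
(\ref{Ydef}) shows that $Y(s_1)=1/(\sqrt{xy}\,\eta_0)$.

Enlarge $\gamma$ so that the bound for $d_A,d_B$ in (\ref{dom}) is at most
$\sum_i(\lambda_i+\gamma)^2$. We apply (\ref{A1}) to each part of the walk.
For the first part $(u,v)=(\sqrt{xy},x+y)$, and making the weights
(\ref{weights}) symmetric produces a factor $(x/y)^{|\lambda|/2}$.
For the second part $(u,v)=(\sqrt{e^txy},x+e^ty)$, and the factor is
$(y/e^tx)^{|\lambda|/2}$. Up to constants and powers of $n$, the two parts are
therefore bounded by
\begin{align*}
\frac{(2n-2m)!}{(2s_1)^{2n-2m}}\bigl(xY(s_1)^2\bigr)^{|\lambda|},\qquad
\frac{(2m)!}{(2s_2(t))^{2m}}\bigl(y\eta_0^2\bigr)^{|\lambda|}.
\end{align*}
The dependence on $\lambda$ cancels in the product, and only polynomially many
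$\lambda$ occur. Stirling's formula and the lower bound in (\ref{Zb}) give,
for each real $t$,
\begin{align*}
\langle e^{t{\bf n}}\rangle\le Cn^Ce^{n\varphi(t)},\qquad
\varphi(t)=2\xi\log\frac{s_2(0)}{s_2(t)} .
\end{align*}
We have $\varphi(0)=0$ and
\begin{align*}
\varphi'(0)=\frac1{s_*}\int_0^{\xi s_*}\frac{yY(s)^2}{1+yY(s)^2}\,ds .
\end{align*}
Markov's inequality with small $t$ of either sign shows that ${\bf n}/n$ is
exponentially concentrated at $\varphi'(0)$. In terms of the particles of type
$A$ this reads as follows.

\begin{theorem}\label{th:pro}
Let $\varrho(\xi)=1/(1+yY(\xi s_*)^2)$. For $0<\xi<1$ and $\delta>0$, the
probability that
\begin{align*}
\Bigl|\frac1n\sum_{j\le\xi n}(\Pi_A)_j-\int_0^\xi\varrho\,\Bigr|>\delta
\end{align*}
is exponentially small in $n$.
\end{theorem}

For $x=y$ one has $\varrho(\xi)=\cos^2(\pi\xi/2)$. In general the fraction of
particles of type $A$ tends to $\theta=\int_0^1\varrho$, and $0<\theta<1$.

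\subsection{Color condensation}\label{ss:con}

The isotypic components of $V^{\otimes n}$ under $U(A)\times U(B)$ are labeled by
pairs of partitions $(\mu,\nu)$ with $|\mu|+|\nu|=n$.
Here $|\mu|$ is the number of particles of type $A$, and $\mu$ has one row exactly
when their color state is totally symmetric.
By Section \ref{ss:basic}(b), the probability of $(\mu,\nu)$ is
\begin{align*}
\frac{c_{\mu\nu}\,s_\mu(w_A)s_\nu(w_B)}{Z_n(w)},
\end{align*}
where $c_{\mu\nu}\ge0$ is the trace of $\Omega_n\Omega_n^\dagger$ on the
multiplicity space. For all $w$ we have
$Z_n(w)=\sum c_{\mu\nu}s_\mu(w_A)s_\nu(w_B)$.
By Section \ref{ss:basic}(c) and the linear independence of Schur polynomials,
$c_{\mu\nu}$ does not change when $k$ or $l$ is increased.

We use this to compare the chain with one that has $d$ more colors in $A$.
For $j\ge k$ the hook content formula gives
\begin{align*}
\frac{s_\mu(1^{j+1})}{s_\mu(1^j)}
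=\prod_{i=1}^k\frac{j+1-i+\mu_i}{j+1-i}\ge\frac{\mu_1\mu_2}{j^2}.
\end{align*}
Hence $(\mu_1\mu_2)^ds_\mu(w_A)\le(k+d)^{2d}x^{|\mu|}s_\mu(1^{k+d})$.
The larger chain, with weights $x$ on all $k+d$ colors and $w_B$ on $B$, has the
same $\Nn_n$. We apply the upper bound of (\ref{Zb}) to it, using $r\le l$, and
the lower bound to the original chain. This yields
\begin{align}\label{mom}
\bigl\langle(\mu_1\mu_2)^d\bigr\rangle\le C_d\,n^{d+C_0},
\end{align}
where $C_0$ does not depend on $d$.
By Theorem \ref{th:pro}, $\mu_1\ge|\mu|/k\ge\theta n/(2k)$ outside an event of
exponentially small probability. So (\ref{mom}) shows that
$\mu_2\ge n^\delta$ has probability $O(n^{C_0-\delta d})$ for every $d$.
Note that $|\mu|-\mu_1\le k\mu_2$. The same argument applies to $\nu$.

Next let $\Pi'$ project onto the orthogonal complement of the top eigenspaces of
$\sigma_A$ and $\sigma_B$, and set ${\bf n}'=\sum_j\Pi'_j$.
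For small $t>0$ the matrix $we^{t\Pi'}$ has the same $x,y$ as $w$. Therefore
$\langle e^{t{\bf n}'}\rangle=Z_n(we^{t\Pi'})/Z_n(w)\le Cn^C$ by (\ref{Zb}).
We have obtained

\begin{theorem}\label{th:con}
For every $\delta>0$, each of the three quantities
$|\mu|-\mu_1$, $|\nu|-\nu_1$ and ${\bf n}'$ exceeds $n^\delta$ with a probability
that decays faster than any power of $n$.
\end{theorem}

To express this as long range order, let $X^1,\ldots,X^{k^2-1}$ be traceless
Hermitian operators on $A$ with $\Tr(X^sX^{s'})=\delta_{ss'}$.
On the component $(\mu,\nu)$ the Casimir operator $\sum_s(\sum_jX_j^s)^2$ equals
$k|\mu|+2\kappa(\mu)-|\mu|^2/k$. Theorems \ref{th:pro} and \ref{th:con} imply
\begin{align}\label{lro}
\lim_{n\to\infty}\sum_s
\Bigl\langle\Bigl(\frac1n\sum_jX^s_j\Bigr)^2\Bigr\rangle
=\Bigl(1-\frac1k\Bigr)\theta^2 .
\end{align}
This is the largest value possible at density $\theta$.
If $\sigma_A=\Pi_A/k$, the steady state is $U(A)$ invariant and every
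$\langle X^s_j\rangle$ vanishes, while (\ref{lro}) is positive for $k\ge2$.

\section{Anisotropic chain}\label{sec:q}

Let $q>0$, $q\ne1$ and $\zeta=q^{-1}-q$. Number the colors so that those of $A$
come first. In (\ref{lind}) we now take the Hermitian Perk-Schultz Hamiltonian
\cite{PS}
\begin{align*}
H=\sum_{j=1}^{n-1}\check R_{j,j+1},\qquad
\check R=q\sum_ie_{ii}\otimes e_{ii}+\sum_{i\ne j}e_{ij}\otimes e_{ji}
-\zeta\sum_{i>j}e_{ii}\otimes e_{jj},
\end{align*}
where $\check R^{-1}-\check R=\zeta$.
The algebra $U_q(gl_N)$ is generated by the entries of an upper triangular $L^+$
and a lower triangular $L^-$ with $L^+_{ii}L^-_{ii}=L^-_{ii}L^+_{ii}=1$ and
\cite{RTF}
\begin{align}\label{rll}
\check RL_1^\pm L_2^\pm=L_1^\pm L_2^\pm\check R,\qquad
\check RL_1^+L_2^-=L_1^-L_2^+\check R .
\end{align}
Take an irreducible highest weight module, with $L^+_{ij}|0\rangle=0$ for $i<j$,
in which the eigenvalue of $L^+_{ii}$ on $|0\rangle$ depends only on the group of
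$i$. Let $\langle0|$ be the projection onto the highest weight.
If $i,i+1$ are in the same group, then $L^-_{i+1,i}|0\rangle$ is singular and
hence zero. So the highest weight minus a root within one group is not a weight.
It follows that $L^\pm_{ij}$ kills both $|0\rangle$ and $\langle0|$ whenever
$i\ne j$ are in the same group.

The relations (\ref{rll}) survive if $L^+$ and $L^-$ are multiplied from the right
by the same diagonal matrix. Using this freedom and that of the highest weight, we
arrange $L^+|0\rangle=\ell^+|0\rangle$ and $\langle0|L^-=\ell^-\langle0|$ with
\begin{align*}
\zeta\ell^+=g_R\Pi_A+(\zeta-g_L)\Pi_B,\qquad
\zeta\ell^-=(\zeta-g_R)\Pi_A+g_L\Pi_B .
\end{align*}
This is possible since the four coefficients are not real, and so not zero.
Now $L=L^++L^-$ satisfies (\ref{tri}) with $\alpha=\beta=1$, and (\ref{rll}) gives
\begin{align*}
[\check R,L_1L_2]=\zeta(L_1^+L_2^--L_1^-L_2^+)=\zeta(L_1L_2^--L_1^-L_2).
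\end{align*}
Define $\Omega_n$ by (\ref{Om}). It is invertible as in Section \ref{ss:basic}(a),
and it obeys (\ref{out}) and (\ref{in}) with $\alpha=\beta=1$.
Summing over the bonds and writing $L^-=L-L^+$ at site $n$, we find
$[H,\Omega_n]=\zeta(\Omega_n-\Omega_{n-1}\otimes\ell^+-\ell^-\otimes\Omega_{n-1})$.
The counterpart of (\ref{conj}) is therefore
\begin{align*}
G\Omega_n=\Omega_n(H+\zeta)+(g_L-\zeta)\,\Omega_{n-1}\otimes\Pi_B
+(g_R-\zeta)\,\Pi_A\otimes\Omega_{n-1}.
\end{align*}
Let $w=\sigma_A/\Gamma_R+\sigma_B/\Gamma_L$. If $w$ is diagonal, then
$w^{\otimes n}$ commutes with $H$. As $\zeta$ is real, multiplication by
$w^{\otimes n}\Omega_n^\dagger$ leads again to (\ref{loss}), and (\ref{gain})
holds as before. This proves

\begin{theorem}\label{th:q}
If (\ref{fix}) has a solution that is diagonal in the color basis, then
$\Omega_nw^{\otimes n}\Omega_n^\dagger$, normalized, is a steady state of the
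anisotropic chain.
\end{theorem}

The hypothesis holds for the Kraus operators $\sqrt{\pi_{ab}}\,e_{ab}$ and
$\sqrt{\pi'_{ba}}\,e_{ba}$ with any nonnegative matrices satisfying
$\sum_a\pi_{ab}=\sum_b\pi'_{ba}=1$.

\section{Concluding remarks}\label{sec:end}

We have constructed the steady state (\ref{rho}) of the $SU(N)$ chain driven by
two arbitrary channels between complementary groups of colors, and have
determined its current, its profile and its color order as $n\to\infty$.
The channels enter the state only through the fixed point (\ref{fix}).
They enter the limiting current and profile only through
$\|\sigma_A\|$ and $\|\sigma_B\|$. Several questions are not settled here.

(i) Each reservoir in (\ref{lind}) works in one direction, and all colors of a
group leave at the same total rate. Our argument does not cover reservoirs that
also perform the reverse conversion, even for $N=2$.

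(ii) The limit $n\to\infty$ has been taken only for the isotropic chain.
It remains to analyze the states of Theorem \ref{th:q}, and to treat chains with
orthogonal or symplectic symmetry.

(iii) Theorem \ref{th:con} bounds the number of particles outside the condensates
by $n^\delta$. We do not know whether this number stays bounded in probability.

\appendix

\section{Estimates for the walks}\label{app:est}

Let $u,v>0$, let $\gamma,r\ge1$ be integers, and let $Y,s_*,\Nn_n$ refer to
$(u,v)$. Define a symmetric matrix $M=M(u,v)$, indexed by
$\lambda\in\Z_{\ge0}^r$, whose nonzero entries are
\begin{align*}
M_{\lambda,\lambda+{\bf e}_i}=M_{\lambda+{\bf e}_i,\lambda}=u(\lambda_i+\gamma)^2,
\qquad M_{\lambda,\lambda}=v\sum_i(\lambda_i+\gamma)^2 .
\end{align*}
Here ${\bf e}_i$ is the $i$-th unit vector.
Let $\Delta$ be diagonal with entries $|\lambda|+1$. We prove
\begin{align}
(M^n)_{0\lambda}&\le C(n+1)^{2\gamma}\frac{(2n)!}{(2s)^{2n}}
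\bigl(uY(s)^2\bigr)^{|\lambda|}&&(0<s<s_*),\label{A1}\\
\bigl((M+K\Delta)^n\bigr)_{00}&\le C(n+1)^{4\gamma}\Nn_n&&(K\ge0),\label{A2}\\
(M^n)_{00}&\ge C^{-1}\Nn_n&&(r=\gamma=1),\label{A3}
\end{align}
with constants independent of $n$ and $\lambda$.
The comparison with powers of an elliptic function rests on the classical
recurrence behind the continued fractions of Stieltjes and Rogers; see \cite{FF}.

\subsection{One row}

Let $r=1$. From $Y''=vY+2u^2Y^3$ and $Y=s+\cdots$ we see that the Taylor
coefficients of $Y$ are nonnegative. By Pringsheim's theorem the series converges
on $[0,s_*)$. For an integer $j\ge1$,
\begin{align}\label{rec}
(Y^j)''=j(j-1)Y^{j-2}+vj^2Y^j+u^2j(j+1)Y^{j+2}.
\end{align}
Put $f_m=u^mY^{2m+2\gamma}$. Then (\ref{rec}) shows that
$\frac14f_m''\ge\sum_{m'}M_{mm'}f_{m'}$ coefficientwise in $s$.
By iteration $4^{-n}f_m^{(2n)}\ge(M^n)_{m0}f_0$ coefficientwise.
Compare the coefficients of $s^{2\gamma}$, and bound the coefficient of
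$s^{2n+2\gamma}$ in $f_m$ by $f_m(s)/s^{2n+2\gamma}$. This gives
\begin{align}\label{one}
(M^n)_{0m}\le\frac{(2n+2\gamma)!}{(2s)^{2n}}
\Bigl(\frac{Y(s)}s\Bigr)^{2\gamma}\bigl(uY(s)^2\bigr)^m,
\end{align}
which implies (\ref{A1}). From (\ref{Ydef}) we have $s_*-s\le1/(uY(s))$.
Taking $m=0$ and $s=s_*n/(n+1)$ in (\ref{one}) proves (\ref{A2}) for $K=0$.
The constant is uniform for $v$ in compact subsets of $(0,\infty)$.

For (\ref{A3}) use (\ref{rec}) with $j=2m+1$. It expresses
$4^{-n}Y^{(2n+1)}(0)$, the coefficient of $Y$ in $4^{-n}Y^{(2n)}$, as a sum over
closed walks on $\Z_{\ge0}$. Staying at $m$ has weight $v(m+\frac12)^2$.
A step from $m$ to $m+1$ together with a step back has weight
\begin{align*}
\frac{u^2}{16}(2m+1)(2m+2)^2(2m+3)\le u^2(m+1)^4 .
\end{align*}
So $(M^n)_{00}\ge4^{-n}Y^{(2n+1)}(0)$.
We need (\ref{A3}) only for $u=\sqrt{xy}$ and $v=x+y$, and we restrict the claim
to this case. If $x\ge y$, then
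$Y(s)=x^{-1/2}\,\mathrm{sc}(\sqrt x\,s)$, where the Jacobi function has modulus
$\sqrt{1-y/x}$ and reduces to the tangent for $x=y$.
This is an odd meromorphic function whose nearest singularities are simple poles
at $\pm s_*$ \cite[Ch.~22]{WW}. Its odd Taylor coefficients are positive and
asymptotic to a constant times $s_*^{-2n}$, which proves (\ref{A3}).
The case $x<y$ follows by symmetry.

\subsection{Several rows}

For $r\ge2$ the matrix $M$ is a sum of $r$ commuting one-row matrices, and $M^n$
is given by the multinomial theorem. So (\ref{A1}), and (\ref{A2}) for $K=0$,
follow from the one-row bounds and
\begin{align}\label{multi}
\sum_{n_1+\cdots+n_r=n}\binom n{n_1,\ldots,n_r}\prod_i(2n_i)!\,(n_i+1)^d
\le C\,(2n)!\,(n+1)^d\qquad(d\ge0).
\end{align}
To prove (\ref{multi}), note that
$\binom{2n}{2n_1,\ldots,2n_r}\ge\binom n{n_1,\ldots,n_r}^2$, as one sees by
joining two words. So each term is at most
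$(2n)!\prod_i(n_i+1)^d\big/\binom n{n_1,\ldots,n_r}$.
Put $j=n-\max_in_i$, so that $j\le n(1-1/r)$. Then
\begin{align*}
\binom n{n_1,\ldots,n_r}\ge\binom nj\ge\Bigl(\frac r{r-1}\Bigr)^j .
\end{align*}
At most $r(j+1)^{r-1}$ terms have a given $j$, and for them
$\prod_i(n_i+1)^d\le(n+1)^d(j+1)^{d(r-1)}$.
The resulting series in $j$ converges, which proves (\ref{multi}).

\subsection{The linear term}

For $n\ge1$ we have $\lambda_i\le\lambda_i^2/n+n$. Hence, entry by entry,
\begin{align*}
M(u,v)+K\Delta\le M(u,v+K/n)+K(r+1)n .
\end{align*}
By (\ref{Ydef}), $s_*(u,v+K/n)^{-2}\le(1+K/(vn))\,s_*^{-2}$.
So for all $m\le n$ the case $K=0$ gives
$(M(u,v+K/n)^m)_{00}\le C(n+1)^{4\gamma}\Nn_m$.
Expand the $n$-th power of the right hand side above, and use
$(2n)!/(2n-2j)!\ge(2n/e)^{2j}$. We obtain
\begin{align*}
\bigl((M+K\Delta)^n\bigr)_{00}
\le C(n+1)^{4\gamma}\Nn_n\sum_{j\ge0}\frac{\bigl(K(r+1)e^2s_*^2\bigr)^j}{j!},
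\end{align*}
which is (\ref{A2}).

\section{Examples}\label{app:ex}

\subsection{Two sites}

From (\ref{Ldef}),
\begin{align*}
\Omega_1=\alpha\Pi_A+\beta\Pi_B,\qquad
\Omega_2=\Omega_1\otimes\Omega_1-p\,P_{12}(\Pi_B\otimes\Pi_A),
\end{align*}
and consequently
\begin{align*}
Z_1=\frac1{\Gamma_L}+\frac1{\Gamma_R},\qquad
Z_2=Z_1^2+\frac{|g_L+g_R|^2}{\Gamma_L\Gamma_R}.
\end{align*}
For $\Gamma_L=\Gamma_R=\Gamma$ and no fields, $J_2=2\Gamma/(4+\Gamma^2)$ whatever
the channels are.

\subsection{Long chains}

Let again $\Gamma_L=\Gamma_R=\Gamma$ and $\varepsilon_L=\varepsilon_R=0$.
Then $x=\Gamma\|\sigma_A\|/4$ and $y=\Gamma\|\sigma_B\|/4$.
Theorem \ref{th:cur} gives the following values.
\begin{equation*}
\begin{array}{c|c|c}
(k,l)&\text{reservoirs}&\lim\Gamma n^2J_n/\pi^2\\ \hline
(1,1)&\text{spin flips}&1\\
(2,1)&\text{injection in the state }\mathrm{diag}(f,1-f),\ f\ge\frac12
&\agm(\sqrt f,1)^{-2}\\
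(k,l)&\pi_{ab}=1/k,\ \pi'_{ba}=1/l&\agm(k^{-1/2},l^{-1/2})^{-2}
\end{array}
\end{equation*}
The first row, together with the cosine profile, is the result of \cite{P1}.
In the last row the steady state is unique and invariant under
$U(A)\times U(B)$, and for $k\ge2$ it has the long range order (\ref{lro}).

\end{document}
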